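\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Of}{\Omega_\e^f}
\newcommand{\Os}{\Omega_\e^s}
\newcommand{\Sin}{\Sigma^{\mathrm{in}}}
\newcommand{\Sout}{\Sigma^{\mathrm{out}}}
\newcommand{\um}{u_{\mathrm{motion}}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cQ}{\mathcal Q}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

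\title{Uniqueness and Sharp Error Estimates for a Fluid-Heat System\\ in a Thin, Rough Layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Stokes flow with temperature-dependent viscosity in a rough layer of height and period $\e$, coupled to heat transport in the layer and in an adjacent solid. Freudenberg and Eden showed that subsequences of solutions converge to a solution of an effective interface model, and they proved uniqueness under additional regularity hypotheses.

We show that the microscale model and the effective model are uniquely solvable without such hypotheses, in two and three dimensions. If the inflow boundary is a union of sides of the domain, we prove $L^2$ error estimates of order $\e$ for both temperatures and the pressure, and of order $\sqrt\e$ for the velocity and the temperature gradients. The roughness is only Lipschitz, the initial data and heat sources are only bounded, and no smallness is required. Examples show that all orders are optimal, and that no algebraic rate holds if the condition on the inflow boundary is dropped.
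\end{abstract}

\section{Introduction}

A coolant that is dragged through the gap between a grinding wheel and a workpiece takes up heat, and this heat changes its viscosity. The gap is too thin and too rough to be resolved in a simulation. One therefore computes with an effective model and needs to know how large the resulting error is.

Freudenberg and Eden \cite{FE} studied an idealized version of this situation, in which the height of the gap and the period of the roughness both equal $\e$. They proved that weak solutions exist and that subsequences converge, in the two-scale sense, to a solution of an effective model \cite[Theorems 1 and 4]{FE}. This model couples a heat equation in the solid to a convection-diffusion equation and a Darcy-type law on an interface. Uniqueness was obtained for solutions whose gradients have additional integrability \cite[Theorems 2 and 5]{FE}. Convergence rates were investigated numerically.

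For constant viscosity, the effective flow law goes back to \cite{BC}; see \cite{FG} for thin perforated layers. Error estimates are known for several neighboring problems. Reaction-diffusion through a thin heterogeneous layer, without flow, is treated in \cite{GJN}. For the linear Stokes system in a porous medium, Shen \cite{ShenDarcy} proved the rate $\sqrt\e$ for velocity and pressure, and Lozinski \cite{Loz} recently obtained it for Lipschitz cells when the Darcy velocity is in $H^1$. Pan and Wang \cite{PW} derived rates for a fluid with temperature-dependent viscosity in a dilute porous medium. Their heat equation is quasi-static and has no convection, and they assume a regular limit solution and a smallness condition on the coupling. For linear elliptic and parabolic equations with periodic coefficients, $L^2$ estimates of order $\e$ can be found in \cite{Griso,Suslina,ShenBdry,GS,MS}. We are not aware of an earlier error estimate for the model of \cite{FE}.

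Our results are the following.
\begin{itemize}
\item Both models have exactly one weak solution under the assumptions that \cite{FE} uses for existence (Theorems \ref{thm:micro} and \ref{thm:macro}). Hence the whole sequence converges.
\item If the inflow boundary is a union of sides, the temperatures and the pressure converge with order $\e$, and the velocity and the temperature gradients with order $\sqrt\e$ (Theorem \ref{thm:main}). The constants depend on the initial data and sources only through their supremum. For the pressure, this is twice the order obtained for porous media in \cite{ShenDarcy,Loz}, although a boundary layer is present.
\item None of these orders can be improved (Proposition \ref{pro:sharp}). For a general inflow boundary, the error can be as large as $|\log\e|^{-3}$ (Proposition \ref{pro:norate}).
\end{itemize}

The proof of the error estimates uses several known ideas. An energy estimate of order $\sqrt\e$ is upgraded by duality, as in \cite{Griso,Suslina}. We measure regularity in $W^{2,4/3}$, following \cite{ShenBdry}; this space contains all corner singularities that occur here. The correctors are built with a Cl\'ement-type interpolant that vanishes on the boundary, and the pressure is controlled through its cell means, as in \cite{Loz}. The additional difficulties are the nonlinear coupling and the rough data. We handle them with norms localized at the parabolic scale $\sqrt t$, with transfer operators between the two geometries that conserve heat locally, and with an approximate Darcy law that holds up to order $\e$ in a weak norm.

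Section \ref{sec:setup} describes the geometry, the model and the assumptions. Section \ref{sec:micro} collects tools and proves uniqueness on the microscale. Section \ref{sec:hom} treats the effective model and contains the error estimates. The examples are given in Section \ref{sec:examples}.

\section{Problem formulation and assumptions}\label{sec:setup}

\subsection{Description of the geometry}

The geometry is that of \cite{FE}. Let $d\in\{2,3\}$, $S=(0,T)$ and $\Omega=\Sigma\times(0,H)$, where $\Sigma\subset\R^{d-1}$ is an open box with integer corners. We write $x=(\tilde x,x_d)$, identify $\Sigma$ with $\Sigma\times\{0\}$, and set $Y=(0,1)^{d-1}$.

The fluid cell $Z\subset Y\times(0,1)$ is a Lipschitz domain whose opposite lateral faces match and which contains a slab $Y\times(0,\gamma_0)$. Its complement in the unit cube is empty, or is a Lipschitz domain whose boundary meets $\{y_d=1\}$ in a set of positive measure. We put $Z^s=(Y\times(0,2))\setminus\overline Z$ and $\Gamma=\partial Z\cap\partial Z^s$.

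Let $1/\e$ be an integer with $4\e\le\min\{1,H,\sqrt T\}$. The cells $Y_k=\e(Y+k)$, $k\in\Z^{d-1}$, that lie in $\Sigma$ tile $\Sigma$. For these $k$ we define $Z_k$, $Z_k^s$ and $\Gamma_k$ in the same way, and
\[
\Of=\operatorname{int}\bigcup_k\overline{Z_k},\qquad \Os=\Omega\setminus\overline{\Of},\qquad \Gamma_\e=\bigcup_k\Gamma_k .
\]
Both domains are assumed to be Lipschitz. The boundary $\partial\Sigma$ is divided into two sets $\Sin$ and $\Sout$ of positive measure. The \emph{lateral boundary} of $\Of$ is the part of $\partial\Of$ above $\partial\Sigma$, and $\Sin_\e$ is the part above $\Sin$.

In the layer we use the normalized product $(v,w)_\e=\e^{-1}\int_{\Of}v\cdot w$ with norm $\|\cdot\|_\e$. On $\Sigma$ we write $(\cdot,\cdot)_\Sigma$ for the $L^2$ product and $\|\cdot\|_q$ for the $L^q$ norm. Functions on $\Sigma$ are also viewed as functions on $\Of$, and vectors in $\R^{d-1}$ as horizontal vectors in $\R^d$. The index $\#$ denotes horizontal periodicity, and $b^\e(x)=b(x/\e)$ for periodic $b$.

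\subsection{The micro model}

The temperature $\theta_\e=(\theta_\e^s,\theta_\e^f)$ diffuses in both domains and is convected in the fluid. It vanishes on $\Sin_\e$, and heat is produced and exchanged on $\Gamma_\e$. Set $\jump\theta=\theta^f-\theta^s$ and
\begin{gather*}
\cH_\e=L^2(\Os)\times L^2(\Of),\qquad (\theta,\psi)_{\cH_\e}=\int_{\Os}\theta^s\psi^s+(\theta^f,\psi^f)_\e,\\
\Theta_\e=\{\psi\in H^1(\Os)\times H^1(\Of):\psi^f=0\text{ on }\Sin_\e\},\qquad \|\psi\|_{\Theta_\e}^2=\|\psi\|_{\cH_\e}^2+\|\nabla\psi\|_{\cH_\e}^2,\\
a_\e(\theta,\psi)=\kappa^s\int_{\Os}\nabla\theta^s\cdot\nabla\psi^s+\kappa^f(\nabla\theta^f,\nabla\psi^f)_\e+\alpha\int_{\Gamma_\e}\jump\theta\jump\psi,\qquad
\ell_\e(\psi)=\sum_{i=s,f}\int_{\Gamma_\e}f_\e^i\psi^i .
\end{gather*}
A weak solution consists of $\theta_\e\in L^2(S;\Theta_\e)\cap H^1(S;\Theta_\e')$ with $\theta_\e(0)=\theta_{\e,0}$, a divergence-free $u_\e\in L^\infty(S;H^1(\Of)^d)$, and $p_\e\in L^\infty(S;L^2(\Of))$ with zero mean. With $\pi_\e=\e^2p_\e$, we require for almost all $t$ that
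\begin{align}
\langle\partial_t\theta_\e,\psi\rangle+a_\e(\theta_\e,\psi)+(u_\e\cdot\nabla\theta_\e^f,\psi^f)_\e&=\ell_\e(\psi)&&\text{for all }\psi\in\Theta_\e,\label{eq:heat}\\
(\mu(\theta_\e^f)\,\e\nabla u_\e,\e\nabla v)_\e&=(\pi_\e,\dive v)_\e&&\text{for all }v\in H_0^1(\Of)^d,\label{eq:stokes}
\end{align}
and that $u_\e=\um$ on $\Sigma$, $u_\e=0$ on $\Gamma_\e$, and $u_\e=u_{BC}(\tilde x,x_d/\e)$ on the lateral boundary.

\subsection{Assumptions on data}

\begin{itemize}
\item[(A1)] The constants $\alpha,\kappa^f,\kappa^s$ are positive.
\item[(A2)] The viscosity $\mu:\R\to\R$ is Lipschitz and lies between two positive constants.
\item[(A3)] The initial data satisfy $|\theta_{\e,0}|\le C_0$.
\item[(A4)] The sources satisfy $|f_\e^s|,|f_\e^f|\le C_0$ on $S\times\Gamma_\e$.
\item[(A5)] The constant vector $\um$ is horizontal. The field $u_{BC}$ is bounded and horizontal, with $u_{BC}\cdot n\le0$ above $\Sin$ and $u_{BC}\cdot n\ge0$ above $\Sout$. It is the lateral trace of a divergence-free $U\in H^1(\Sigma\times(0,1))^d$ with $U=\um$ for $y_d=0$ and $U=0$ for $y_d\ge\gamma_0$.
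\end{itemize}
These are the assumptions (A1)--(A5) of \cite{FE}. We have stated the last one in terms of the extension $U$ constructed there, and without strictness of the inflow inequality, which the proofs in \cite{FE} do not use. For the error estimates we also assume:
\begin{itemize}
\item[(B)] Up to a null set, $\Sin$ is a union of sides of $\Sigma$.
\end{itemize}
Constants $c,C>0$ may depend on the geometry, $T$, the coefficients, $U$ and $C_0$, but not on $\e$.

\begin{remark}
Condition (B) always holds for $d=2$. For $d=3$ it follows from (A5) unless $\um$ is parallel to a side. Indeed, the scaled trace inequality gives
\[
\frac1s\int_0^s\|u_{BC}-\um\|_{L^2(\partial\Sigma)}^2\,\mathrm dy_d\le C\|\nabla U\|_{L^2(\{y_d<s\})}^2\to0\qquad(s\to0).
\]
Hence $\um\cdot n\le0$ on $\Sin$ and $\um\cdot n\ge0$ on $\Sout$.
\end{remark}

Let $\bar U\in H^1(\Sigma)^{d-1}$ be the horizontal part of $\int_0^1U\,\mathrm dy_d$. It is divergence-free, and $g=\bar U\cdot n$ is bounded on $\partial\Sigma$ and nonnegative on $\Sout$. Let $\bar u_\e$ be the horizontal part of $\e^{-1}\int_0^\e u_\e\,\mathrm dx_d$, with $u_\e$ extended by zero. The divergence theorem gives
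\begin{equation}\label{eq:flux}
(\bar u_\e,\nabla\phi)_\Sigma=(u_\e,\nabla\phi)_\e=\int_{\partial\Sigma}g\phi=(\bar U,\nabla\phi)_\Sigma\qquad\text{for all }\phi\in H^1(\Sigma).
\end{equation}

\section{Analysis of the microscale model}\label{sec:micro}

\subsection{Auxiliary results}

\paragraph{Cell means.}
A \emph{step function} is a nonnegative function on $\Sigma$ that is constant on each $Y_k$. Let $Y_k^*$ and $Z_k^*$ be the unions of the cells with index $|k'-k|_\infty\le1$. For $v$ on $\Of$, we denote by $\av v_q$ the step function with value $(\e^{-d}\int_{Z_k^*}|v|^q)^{1/q}$ on $Y_k$. If $v$ depends only on $\tilde x$, this is comparable to its $L^q$ mean over $Y_k^*$. For a step function $h$ we write
\[
v=O_q(h)\qquad\text{if}\qquad \e^{-d/q}\|v\|_{L^q(Z_k)}\le Ch|_{Y_k}\quad\text{for all }k.
\]
We abbreviate $\av v=\av v_2$. Let $M\psi=(\e\gamma_0)^{-1}\int_0^{\e\gamma_0}\psi\,\mathrm dx_d$ be the average over the slab. If $\nabla\psi=O_2(h)$, then Jensen's inequality and the Sobolev--Poincar\'e inequality on $Z$ give
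\begin{equation}\label{eq:poincare}
\nabla M\psi=O_2(h),\qquad \psi-M\psi=O_6(\e h),\qquad\text{and}\quad\psi=O_6(\e h)\ \text{ if }\psi=0\text{ on }\Gamma_\e .
\end{equation}

\paragraph{Interpolation.}
Let $\zeta_\nu$, $\nu\in\e\Z^{d-1}\cap\overline\Sigma$, be the multilinear hat functions of the grid. For $G\in L^2(\Sigma)$ let
\[
IG=\sum_{\nu\notin\partial\Sigma}\e^{1-d}(G,\zeta_\nu)_\Sigma\,\zeta_\nu ,
\]
and let $\Pi G$ be the mean of $G$ over $Y_k$ on each $Y_k$. Note that $IG=0$ on $\partial\Sigma$. The \emph{defect} $DG$ is the step function that equals $\av G$ on cells touching $\partial\Sigma$, and $\inf_c\av{G-c}$ on the other cells. Then $DG\le\av G$. Since $I$ reproduces constants on the other cells,
\begin{equation}\label{eq:interp}
IG=O_\infty(\av G),\qquad |\e\nabla IG|+|IG-\Pi G|=O_\infty(DG),\qquad G-IG=O_2(DG).
\end{equation}
An integration by parts also gives $\e I\nabla G=O_\infty(\av G)$.

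\paragraph{Localized norms.}
If $d=2$, we regard functions on $\Sigma$ as functions on the rectangle $\Sigma\times(0,1)$ whenever we take one of the following norms or apply a regularity result. The boundary value problems on $\Sigma$ then hold on this rectangle, with no flux through the two new sides. For these purposes $\Sigma$ is therefore always two-dimensional.

For $0<r\le1+\sqrt T$, let $\cQ_r$ be the partition of $\Sigma$ into squares of side $1/\lceil1/r\rceil$. For $Q\in\cQ_r$, let $Q^*$ be the union of $Q$ and its neighbors. We set
\[
\|G\|_{q,r}^2=\sum_{Q\in\cQ_r}\|G\|_{L^q(Q)}^2,\qquad \|G\|_{\rm tr}=\operatorname*{ess\,sup}_\Lambda\|G\|_{L^2(\Lambda\cap\Sigma)},
\]
where $\Lambda$ runs through the lines parallel to the axes, and
\begin{gather*}
X_r(G)=\|G\|_{4,r}+\|G\|_{\rm tr},\qquad |G|_r=\|\nabla G\|_{4/3,r}+\|G\|_{\rm tr}+\|G\|_4,\\
N_r(G)=\|\nabla G\|_{4/3,r}+r^{-1/2}\|G\|_2,\qquad N_r(G;Q)=\|\nabla G\|_{L^{4/3}(Q)}+r^{-1/2}\|G\|_{L^2(Q)}.
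\end{gather*}
We have $\|G\|_4\le\|G\|_{4,r}$ and $\|G\|_{4/3,r}\le\min\{\|G\|_{4/3},r^{1/2}\|G\|_2\}$.

\begin{lemma}[Norm estimates]\label{lem:norms}
Let $h$ be a step function.
\begin{itemize}
\item[(i)] $X_r(G)\le CN_r(G)$, and $|G|_r\le CN_{r'}(G)$ for $r\le r'$.
\item[(ii)] If $r\ge\e$, then $X_r(\av G)\le CX_r(G)$ and $X_r(h)\le C\e^{-1/2}\|h\|_2$.
\item[(iii)] If $r\ge\e$, then $(DG,h)_\Sigma\le C\e|G|_rX_r(h)$ and $\|DG\|_2\le C\sqrt\e\,|G|_r$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The scaled Sobolev and trace inequalities give $\|G\|_{L^4(Q)}+\|G\|_{L^2(\Lambda\cap Q)}\le CN_r(G;Q)$. Moreover $\|\cdot\|_{4/3,r}\le C\|\cdot\|_{4/3,r'}$, because $\ell^{4/3}\subset\ell^2$.

(ii) The first bound follows from Jensen's inequality. For the second, note that on a grid square of side $\e$, the $L^4$ norm of $h$ and its $L^2$ norm on a line both equal $\e^{-1/2}$ times its $L^2$ norm.

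(iii) On cells that do not touch $\partial\Sigma$ we have $DG\le C\e\av{\nabla G}_{4/3}$. By H\"older's inequality on each $Q$, these cells contribute at most $C\e\|\nabla G\|_{4/3,r}\|h\|_{4,r}$. The remaining cells form strips of width $\e$ and contribute at most $C\e\|G\|_{\rm tr}\|h\|_{\rm tr}$. The choice $h=DG$ and (ii) give the last bound.
\end{proof}

\begin{lemma}[Averaging of solenoidal fields]\label{lem:average}
Let $b\in L^2(Z)^d$ satisfy $\int_Zb\cdot\nabla\phi=0$ for all $\phi\in H^1_\#(Z)$, and let $\bar b$ be the horizontal part of $\int_Zb$. If $G\in L^2(\Sigma)$ and $\psi\in H^1(\Of)$ with $\nabla\psi=O_2(h)$, then
\[
\big|(b^\e IG,\nabla\psi)_\e-(\bar bG,\nabla M\psi)_\Sigma\big|\le C(DG,h)_\Sigma .
\]
\end{lemma}
\begin{proof}
The field $b^\e$ is orthogonal to gradients of functions that vanish on the lateral boundary, such as $(\psi-M\psi)IG$. Hence
\[
(b^\e IG,\nabla(\psi-M\psi))_\e=-(b^\e\cdot\nabla IG,\psi-M\psi)_\e ,
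\]
which is bounded as claimed by \eqref{eq:poincare} and \eqref{eq:interp}. Next, $(b^\e IG,\nabla M\psi)_\e=(\tilde b^\e IG,\nabla M\psi)_\Sigma$, where $\tilde b$ is the horizontal part of $\int b\,\mathrm dy_d$. This field is periodic and divergence-free with mean $\bar b$. Thus $\tilde b=\bar b$ if $d=2$. If $d=3$, then $\tilde b=\bar b+\nabla^\perp s$ with $s\in H^1_\#(Y)$. Since $s^\e IG\in H_0^1(\Sigma)$,
\[
((\nabla^\perp s)^\e IG,\nabla M\psi)_\Sigma=-(s^\e\,\e\nabla^\perp IG,\nabla M\psi)_\Sigma .
\]
This term and $(\bar b(IG-G),\nabla M\psi)_\Sigma$ are bounded as claimed by \eqref{eq:interp}.
\end{proof}

\begin{lemma}[Pressure decomposition]\label{lem:pressure}
Let $q\in L^2(\Of)$ and $B\in L^2(\Of)^{d\times d}$ satisfy $(q,\dive v)_\e=(B,\e\nabla v)_\e$ for all $v\in H_0^1(\Of)^d$. Then there is a Lipschitz function $P$ on $\Sigma$ with $\nabla P=O_\infty(\av B)$ and $q-P=O_2(\e\av B)$.
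\end{lemma}
\begin{proof}
Let $q_k$ be the mean of $q$ over $Z_k$. Ne\v cas' inequality on $Z$ gives $\|q-q_k\|_{L^2(Z_k)}\le C\e\|B\|_{L^2(Z_k)}$. For two cells with a common face, test with the rescaling of a fixed smooth field that is supported in their two slabs and has nonzero flux through that face. This yields $|q_k-q_{k'}|\le C\e^{1-d/2}\|B\|_{L^2(Z_k\cup Z_{k'})}$. Now take $P=\sum_\nu q_{k(\nu)}\zeta_\nu$, where $Y_{k(\nu)}$ is any cell with vertex $\nu$.
\end{proof}

\begin{lemma}[Regularity up to the corners]\label{lem:corner}
Let $B$ be a constant, symmetric, positive definite matrix, and let $\Sigma^D$ be a possibly empty union of sides. Let $G\in L^2(\Sigma)^2$, $V\in W^{1,4/3}(\Sigma)^2$ and $k\in L^{4/3}(\Sigma)$ satisfy
\[
(BG-V,\nabla\phi)_\Sigma=(k,\phi)_\Sigma\qquad\text{for all }\phi\in H^1(\Sigma)\text{ with }\phi=0\text{ on }\Sigma^D.
\]
Assume either (i) $G=\nabla\varphi$ with $\varphi=0$ on $\Sigma^D$, or (ii) $\Sigma^D=\emptyset$ and $\curl G\in L^{4/3}(\Sigma)$. Then, for $Q\in\cQ_r$,
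\[
N_r(G;Q)\le C\Big(\big\||k|+|\curl G|\big\|_{L^{4/3}(Q^*)}+N_r(V;Q^*)+r^{-1/2}\|G\|_{L^2(Q^*)}\Big).
\]
\end{lemma}
\begin{proof}
We use the following result from \cite[Section 4.4]{Grisvard}. Consider the Poisson equation on a polygon, with right-hand side in $L^q$, and on each side either zero Dirichlet data or Neumann data in $W^{1-1/q,q}$. The solution is in $W^{2,q}$, $1<q<2$, if at every corner the first singular exponent exceeds $2-2/q$. At an angle $\omega$ this exponent is $\pi/(2\omega)$ if the boundary condition changes, and $\pi/\omega$ otherwise.

A linear change of variables turns $B$ into the identity and $\Sigma$ into a parallelogram. All exponents then exceed $1/2$, so we may take $q=4/3$. In case (i) this gives
\begin{equation}\label{eq:global}
\|G\|_{W^{1,4/3}}\le C\big(\|k\|_{4/3}+\|\curl G\|_{4/3}+\|V\|_{W^{1,4/3}}\big).
\end{equation}
In case (ii), solve $\Delta s=\curl G$ with $s\in H_0^1(\Sigma)$ and write $G=\nabla^\perp s+\nabla\varphi$. Case (i) applies to $s$, and then to $\varphi$ with $V-B\nabla^\perp s$ in place of $V$. So \eqref{eq:global} holds again.

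Let $\chi$ be a cutoff that equals $1$ on $Q$, is supported in the concentric square of twice the side, and satisfies $|\nabla^j\chi|\le Cr^{-j}$. In case (ii) we apply \eqref{eq:global} to $\chi G$, with data $\chi V$ and $\chi k-(BG-V)\cdot\nabla\chi$. In case (i) we apply it to $\nabla(\chi(\varphi-c))$, and add $(\varphi-c)B\nabla\chi$ to $\chi V$. Here $c=0$ if $\operatorname{supp}\chi$ meets $\Sigma^D$, in which case a whole side of $Q^*$ lies in $\Sigma^D$. Otherwise $c$ is the mean of $\varphi$ over $Q^*$. Poincar\'e's and H\"older's inequalities on $Q^*$ give the claim.
\end{proof}

\subsection{Well-posedness and a priori estimates}

Weak solutions exist by \cite[Theorem 1]{FE}. By \cite[Lemmas 5--8]{FE}, each of them satisfies
\begin{equation}\label{eq:apriori}
\|\theta_\e\|_{L^\infty}+\|\theta_\e\|_{L^2(S;\Theta_\e)}+\|\partial_t\theta_\e\|_{L^2(S;\Theta_\e')}+\operatorname*{ess\,sup}_{t\in S}\big(\|u_\e\|_\e+\|\e\nabla u_\e\|_\e+\|\pi_\e\|_\e\big)\le C.
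\end{equation}
Also $(u_\e\cdot\nabla\psi^f,\psi^f)_\e\ge0$ for $\psi\in\Theta_\e$, by (A5). Uniqueness will follow from a version of the $L^\infty$ estimate that allows a source in divergence form and gains a small factor on short time intervals.

\begin{lemma}[Short-time maximum estimate]\label{lem:max}
Let $w\in L^2(S;\Theta_\e)\cap H^1(S;\Theta_\e')$ solve \eqref{eq:heat} with the additional term $(G,\nabla\psi^f)_\e$ on the right. Let $\tau\le T$, and let $B$ be a bound for $|f_\e^s|$, $|f_\e^f|$ and $\e^{-1/6}\|G\|_{L^6(\Of)}$ on $(0,\tau)$. Then
\[
|w|\le\|w(0)\|_{L^\infty}+CB\tau^{1/8}\qquad\text{on }(0,\tau).
\]
\end{lemma}
\begin{proof}
For $k\ge\|w(0)\|_{L^\infty}$ we test with $w_k=(w-k)_+$. The convection and exchange terms are nonnegative. Let $m_k(t)=|\{w^s>k\}|+\e^{-1}|\{w^f>k\}|\le C$. By H\"older's inequality and the $W^{1,1}$ trace estimates of \cite[Lemma 2]{FE}, the right-hand side is at most $CBm_k^{1/3}\|w_k\|_{\Theta_\e}$. Gronwall's inequality gives
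\[
\sup_{t\le\tau}\|w_k\|_{\cH_\e}^2+\int_0^\tau\|w_k\|_{\Theta_\e}^2\dt\le CB^2\phi(k),\qquad \phi(k)=\int_0^\tau m_k^{2/3}\dt .
\]
The extension operators of \cite[Lemma 1]{FE} and a vertical rescaling show that $\Theta_\e$ embeds uniformly into $L^6$, where the measure on $\Of$ is divided by $\e$. Hence $\|w_k\|_{L^4}^{8/3}\le C\|w_k\|_{\cH_\e}^{2/3}\|w_k\|_{\Theta_\e}^2$, and
\[
(k'-k)^{8/3}\phi(k')\le CB^{8/3}\phi(k)^{4/3}\qquad\text{for }k'>k.
\]
Since $\phi\le C\tau$, Stampacchia's lemma \cite[Lemma II.B.1]{KS} gives $\phi(\|w(0)\|_{L^\infty}+CB\tau^{1/8})=0$. The same argument applies to $-w$.
\end{proof}

\begin{theorem}[Uniqueness]\label{thm:micro}
Under (A1)--(A5), problem \eqref{eq:heat}--\eqref{eq:stokes} has exactly one weak solution.
\end{theorem}
\begin{proof}
Let $(\theta_i,u_i,p_i)$, $i=1,2$, be solutions, and put $w=\theta_1-\theta_2$ and $v=u_1-u_2$. Testing both Stokes equations with $v$ gives, for almost all $t$,
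\[
\|v\|_{L^6(\Of)}\le C\|\nabla v\|_{L^2(\Of)}\le C\|w^f\|_{L^\infty(\Of)}\|\nabla u_2\|_{L^2(\Of)}\le C_\e\|w^f\|_{L^\infty(\Of)}.
\]
The function $w$ satisfies the hypothesis of Lemma \ref{lem:max} with velocity $u_1$, zero sources and $G=\theta_2^fv$. Since $\theta_2$ is bounded,
\[
\|w\|_{L^\infty((0,\tau)\times\Omega)}\le C_\e\tau^{1/8}\|w\|_{L^\infty((0,\tau)\times\Omega)}<\infty .
\]
Thus $w=0$ on $[0,\tau]$ for small $\tau$. Repeating the argument with the same step size gives $w=0$ on $S$. It follows that $v=0$ and $p_1=p_2$.
\end{proof}

\section{Homogenization}\label{sec:hom}

\subsection{The homogenized model}

For $j=1,\dots,d-1$, let $\omega_j\in H^1_\#(Z)$ solve
\begin{equation}\label{eq:cellheat}
\int_Z(e_j+\nabla\omega_j)\cdot\nabla\phi=0\quad\text{for all }\phi\in H^1_\#(Z),\qquad \int_Z\big(y_j-\tfrac12+\omega_j\big)=0.
\end{equation}
Put $e_0=0$. For $j=0,\dots,d-1$, let $(\xi_j,\eta_j)$ be the periodic solution of
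\begin{equation}\label{eq:cellstokes}
-\Delta\xi_j+\nabla\eta_j=e_j,\qquad\dive\xi_j=0\quad\text{in }Z,\qquad\int_Z\eta_j=0,
\end{equation}
with $\xi_j=0$ on $\Gamma$. On $\{y_d=0\}$ we prescribe $\xi_0=\um$ and $\xi_j=0$ for $j\ge1$. Testing the equation for $\xi_0$ with $\xi_j$ gives $\int_Z\nabla\xi_0:\nabla\xi_j=0$ for $j\ge1$.

We will need that
\begin{equation}\label{eq:L3}
\nabla\xi_j\in L^3(Z).
\end{equation}
Indeed, on a bounded Lipschitz domain in dimension two or three, an $H^1_0$ solution of the Stokes system with force in $W^{-1,3}$ and divergence in $L^3$ belongs to $W^{1,3}$ \cite{BS,MW}. We apply this in local charts of the periodic layer to $\chi\xi_j$, or to $\chi(\xi_0-\um)$ near the bottom, where $\chi$ is a cutoff. The force is then in $L^2$ and the divergence in $L^6$.

The matrices $\tilde\kappa_{ij}=\kappa^f\int_Z(e_j+\nabla\omega_j)\cdot e_i$ and $K_{ij}=\int_Z\xi_j\cdot e_i$, $1\le i,j\le d-1$, are symmetric and positive definite. Let $\bar\xi_0$ be the horizontal part of $\int_Z\xi_0$, and let
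\begin{gather*}
\cH=L^2(\Omega)\times L^2(\Sigma),\qquad(\theta,\varphi)_\cH=\int_\Omega\theta^s\varphi^s+|Z|(\theta^f,\varphi^f)_\Sigma,\\
\Theta=\{\varphi\in H^1(\Omega)\times H^1(\Sigma):\varphi^f=0\text{ on }\Sin\},\qquad \ell(\varphi)=\sum_{i=s,f}(\bar f^i,\varphi^i)_\Sigma,\\
a(\theta,\varphi)=\kappa^s\int_\Omega\nabla\theta^s\cdot\nabla\varphi^s+(\tilde\kappa\nabla\theta^f,\nabla\varphi^f)_\Sigma+\alpha|\Gamma|(\jump\theta,\jump\varphi)_\Sigma .
\end{gather*}
The effective data $\theta_0$ and $\bar f^i$ are assumed to satisfy $|\theta_0|\le C_0$ and $|\bar f^i|\le|\Gamma|C_0$. The homogenized model of \cite{FE} asks for $\theta\in L^2(S;\Theta)\cap H^1(S;\Theta')$ with $\theta(0)=\theta_0$, and for $p\in L^2(S;H^1(\Sigma))$ with zero mean, such that
\begin{gather}
\langle\partial_t\theta,\varphi\rangle+a(\theta,\varphi)+(\bar u\cdot\nabla\theta^f,\varphi^f)_\Sigma=\ell(\varphi)\qquad\text{for all }\varphi\in\Theta,\label{eq:heat0}\\
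\bar u=\bar\xi_0+KF,\qquad F=-\frac{\nabla p}{\mu(\theta^f)},\qquad(\bar u-\bar U,\nabla\phi)_\Sigma=0\quad\text{for all }\phi\in H^1(\Sigma).\label{eq:darcy}
\end{gather}

At each time, \eqref{eq:darcy} is a uniformly elliptic Neumann problem for $p$. By Meyers' estimate \cite{Groger}, there is $q_0\in(2,4]$, depending only on $\Sigma$ and the ellipticity constants, such that
\begin{equation}\label{eq:meyers}
\|F(t)\|_{q_0}\le C\|\bar U-\bar\xi_0\|_{q_0}\le C.\qquad\text{We set}\quad\sigma=\tfrac12-\tfrac1{q_0}\in(0,\tfrac14].
\end{equation}
So the convection term is a bounded form on $\Theta$, and $(\bar u\cdot\nabla\varphi^f,\varphi^f)_\Sigma=\frac12\int_{\partial\Sigma}g|\varphi^f|^2\ge0$. The energy estimate and the proof of Lemma \ref{lem:max} therefore apply to \eqref{eq:heat0}, and every weak solution satisfies
\begin{equation}\label{eq:apriori0}
\|\theta\|_{L^\infty}+\|\theta\|_{L^2(S;\Theta)}+\|\partial_t\theta\|_{L^2(S;\Theta')}\le C.
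\end{equation}

\begin{theorem}[Uniqueness of the homogenized model]\label{thm:macro}
Under (A1), (A2) and (A5), problem \eqref{eq:heat0}--\eqref{eq:darcy} has exactly one weak solution. In particular, the convergences in \cite[Proposition 3 and Theorem 4]{FE} hold for the whole sequence under the hypotheses of that theorem.
\end{theorem}
\begin{proof}
Existence follows from \cite[Theorem 4]{FE}, applied to the micro data $(\theta_0^s,\Pi\theta_0^f)$ and $\Pi\bar f^i/|\Gamma|$. Take two solutions, marked by the superscripts $1$ and $2$, and let $w=\theta^1-\theta^2$. Testing the difference of the Darcy equations with $p^1-p^2$ gives
\[
\|\bar u^1-\bar u^2\|_2\le C\|w^fF^2\|_2\le C\|w^f\|_{1/\sigma}.
\]
Testing the difference of the heat equations with $w$ then gives
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|w\|_\cH^2+a(w,w)\le\big((\theta^2)^f(\bar u^1-\bar u^2),\nabla w^f\big)_\Sigma\le C\|w^f\|_{1/\sigma}\|\nabla w^f\|_2 .
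\]
Since $\dim\Sigma\le2$, we have $\|w^f\|_{1/\sigma}\le\gamma\|\nabla w^f\|_2+C_\gamma\|w^f\|_2$ for every $\gamma>0$. Gronwall's inequality yields $w=0$.
\end{proof}

\subsection{Error estimates}

On $Y_k$, let $\bar\theta^f_{\e,0}$ be the mean of $\theta^f_{\e,0}$ over $Z_k$, and let $\bar f_\e^i=\e^{1-d}\int_{\Gamma_k}f_\e^i$. We measure the mismatch of the data by
\begin{gather*}
d_\e(t)=\sum_{i=s,f}\|\bar f_\e^i(t)-\bar f^i(t)\|_{H^1(\Sigma)'},\\
\delta_\e=\|\mathbf 1_{\Os}(\theta_{\e,0}^s-\theta_0^s)\|_{H^1(\Omega)'}+\|\bar\theta_{\e,0}^f-\theta_0^f\|_{H^1(\Sigma)'}+\|d_\e\|_{L^2(S)} .
\end{gather*}
We also put $F_0=1$, so that the two-scale limit of the velocity is $\sum_{j=0}^{d-1}\xi_j(y)F_j(t,\tilde x)$.

\begin{theorem}[Error estimates]\label{thm:main}
Assume (A1)--(A5) and (B). Then
\begin{align}
\|\theta_\e^s-\theta^s\|_{L^2(S\times\Os)}+\e^{-1/2}\|\theta_\e^f-\theta^f\|_{L^2(S\times\Of)}&\le C(\e+\delta_\e),\label{eq:mainT}\\
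\int_S\|\e^2p_\e-p\|_\e\dt+\Big(\int_St\,\|\e^2p_\e-p\|_\e^2\dt\Big)^{1/2}&\le C(\e+\delta_\e),\label{eq:mainP}\\
\int_S\Big\|u_\e-\sum_{j\ge0}\xi_j^\e\,\Pi F_j\Big\|_\e^2+\Big\|\e\nabla u_\e-\sum_{j\ge0}(\nabla\xi_j)^\e\,\Pi F_j\Big\|_\e^2\dt&\le C(\e+\delta_\e),\label{eq:mainU}\\
\int_S\sqrt t\,\Big(\|\nabla(\theta_\e^s-\theta^s)\|_{L^2(\Os)}^2+\Big\|\nabla\theta_\e^f-\sum_{j\ge1}(e_j+\nabla\omega_j)^\e\,\Pi\partial_j\theta^f\Big\|_\e^2\Big)\dt&\le C(\e+\delta_\e).\label{eq:mainG}
\end{align}
The constant depends on the initial data and the sources only through $C_0$.
\end{theorem}

The proof occupies Sections \ref{sec:reg}--\ref{sec:heat}.

\begin{remark}
For arbitrary bounded micro data, we obtain $\delta_\e=0$ by using $\bar\theta^f_{\e,0}$, $\bar f^i_\e$ and the zero extension of $\theta^s_{\e,0}$ as effective data. If $\theta^s_{\e,0}=\theta_0^s$ and the other micro data have the form $f(t,\tilde x,x/\e)$, with $f$ periodic in the last variable and uniformly Lipschitz in $\tilde x$, then their usual averages give $\delta_\e\le C\e$.
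\end{remark}

\subsubsection{Regularity of the homogenized solution}\label{sec:reg}

From now on, $r=\sqrt t$ whenever a function is evaluated at time $t$.

\begin{lemma}[Smoothing in the layer]\label{lem:smooth}
For almost all $t\in S$,
\begin{equation}\label{eq:smooth}
\max_{Q\in\cQ_r}\|\nabla\theta^f\|_{L^4(Q)}+N_r(F)\le Cr^{-1/2},\qquad\|F\|_4\le Ct^{\sigma-1/4}.
\end{equation}
Moreover, $\int_St\|\partial_t\theta^f\|_2^2+\sqrt t\,N_r(\nabla\theta^f)^2\dt\le C$.
\end{lemma}
\begin{proof}
Let $L=-|Z|^{-1}\dive\tilde\kappa\nabla$, with Dirichlet conditions on $\Sin$ and natural conditions elsewhere. For $\tau\le T$, the kernels of $e^{-\tau L}$ and $\tau Le^{-\tau L}$ are bounded by a Gaussian $\mathcal G_\tau(x-x')=C\tau^{-1}e^{-c|x-x'|^2/\tau}$ \cite[Chapter 6]{Ouhabaz}. Let $\varphi=e^{-\tau L}v$ and $Q\in\cQ_{\sqrt\tau}$. Lemma \ref{lem:corner}(i) and Caccioppoli's inequality give, after adjusting the constants in $\mathcal G_\tau$,
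\[
\|\nabla\varphi\|_{L^4(Q)}\le C\tau^{-1/4}\sup_{(Q^*)^*}\big(|\varphi|+\tau|L\varphi|\big)\le C\tau^{-1/4}\inf_Q\,\mathcal G_\tau*|v| .
\]
Hence $\|\nabla\varphi\|_{L^b(Q)}\le C\tau^{-1/2}\|\mathcal G_\tau*|v|\|_{L^b(Q)}$ for $b\in\{2,4\}$.

Fix $t$ and $x_0\in\Sigma$, and let $W(x)=e^{-|x-x_0|/\sqrt t}$. For $\tau\le t$ we have $W(x)\le W(x')e^{|x-x'|/\sqrt\tau}$. Young's convolution inequality therefore yields
\begin{equation}\label{eq:semigroup}
\|W\nabla e^{-\tau L}v\|_b\le C\tau^{-\frac12-\frac1a+\frac1b}\|Wv\|_a,\qquad1\le a\le b,\quad b\in\{2,4\},\quad\tau\le t.
\end{equation}
By \eqref{eq:apriori0}, $\partial_t\theta^f+L\theta^f+|Z|^{-1}\bar u\cdot\nabla\theta^f$ is bounded. Duhamel's formula reads $\nabla\theta^f=V+\mathcal K\nabla\theta^f$, where $V$ is the contribution of this bounded source and of $\theta_0^f$, and
\[
(\mathcal KG)(s)=-|Z|^{-1}\int_0^s\nabla e^{-(s-s')L}(\bar u\cdot G)(s')\,\mathrm ds'.
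\]
For $s\le t$, \eqref{eq:semigroup} with $a=b=4$ gives $\|WV(s)\|_4\le Cs^{-1/2}t^{1/4}$. With $1/a=1/b+1/q_0$ and \eqref{eq:meyers}, it gives
\[
\|W(\mathcal KG)(s)\|_b\le C\int_0^s(s-s')^{\sigma-1}\|WG(s')\|_b\,\mathrm ds'.
\]
The $n$-th iterate of this kernel is at most $C^n(s-s')^{n\sigma-1}/\Gamma(n\sigma)$, with Euler's Gamma function. The case $b=2$ shows that $\mathcal K^n\nabla\theta^f\to0$, so $\nabla\theta^f=\sum_n\mathcal K^nV$. The case $b=4$ then gives $\|W\nabla\theta^f(t)\|_4\le Ct^{-1/4}$. As $x_0$ is arbitrary, the bound for $\nabla\theta^f$ follows.

Write $\mu=\mu(\theta^f)$. Since $\curl(\mu F)=0$, we have $|\curl F|\le C|\nabla\theta^f||F|$, and so $\|\curl F\|_{L^{4/3}(Q)}\le Cr^{-1/2}\|F\|_{L^2(Q)}$. Lemma \ref{lem:corner}(ii) applies to \eqref{eq:darcy} and gives
\[
\|F\|_{L^4(Q)}\le CN_r(F;Q)\le Cr^{-1/2}\big\|1+|F|+|\bar U|\big\|_{L^2(Q^*)}+C\|\nabla\bar U\|_{L^{4/3}(Q^*)}.
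\]
Summing squares yields $N_r(F)\le Cr^{-1/2}$. Summing fourth powers, with $\|\cdot\|_{L^2(Q^*)}\le Cr^{2\sigma}\|\cdot\|_{L^{q_0}(Q^*)}$ and $\ell^{q_0}\subset\ell^4$, yields the bound for $\|F\|_4$.

Finally, $\|\bar u\cdot\nabla\theta^f\|_2\le Cr^{-1/2}\|\bar u\|_{4,r}\le Ct^{-1/2}$. Maximal $L^2$ regularity gives, for almost all $s$,
\[
\int_s^T\|\partial_t\theta^f\|_2^2+\|L\theta^f\|_2^2\dt\le C\|\nabla\theta^f(s)\|_2^2+C\int_s^Tt^{-1}\dt .
\]
We integrate over $s\in S$ and use $rN_r(\nabla\theta^f)^2\le C(t\|L\theta^f\|_2^2+\|\nabla\theta^f\|_2^2)$, which follows from Lemma \ref{lem:corner}(i).
\end{proof}

\begin{lemma}[The solid near the layer]\label{lem:solid}
We have
\[
\int_{\e^2}^T\sqrt t\,\Big(\e^{-1}\|\nabla\theta^s\|_{L^2(\{x_d<2\e\})}^2+\e\|\partial_d\nabla\theta^s\|_{L^2(\{x_d>\e\})}^2\Big)\dt\le C.
\]
\end{lemma}
\begin{proof}
Write $\theta^s=v+w$, where $v$ solves the heat equation with initial value $\theta^s_0$ and no flux. Then $\int_S\|v\|_{H^1}^2+t\|v\|_{H^2}^2\dt\le C$ and $\sup_{x_d}\|\nabla v(\cdot,x_d)\|_2^2\le C\|v\|_{H^1}\|v\|_{H^2}$. As $\e\le\sqrt t$, the claim holds for $v$.

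The function $w$ has initial value zero and the bounded flux $q=\bar f^s+\alpha|\Gamma|\jump\theta$ through $\Sigma$. Extend $q$ by zero outside $S$. We multiply by $e^{-t}$, take the Fourier transform in $t$, and expand in the Neumann eigenfunctions of $\Sigma$. For the frequency $\tau$ and the eigenvalue $\lambda$ we find
\[
\hat w(x_d)=\hat q\,\frac{\cosh(z(H-x_d))}{\kappa^sz\sinh(zH)},\qquad z^2=\lambda+\frac{1+i\tau}{\kappa^s},\qquad|\arg z|\le\frac\pi4 .
\]
Since $|z|^2\ge\max\{\lambda,1/\kappa^s\}$, the multipliers for $\nabla w$ and $\partial_d\nabla w$ are bounded by $C$ and by $C|z|e^{-c|z|x_d}\le C/x_d$. Hence $\|\nabla w(\cdot,x_d)\|_{L^2(S\times\Sigma)}+x_d\|\partial_d\nabla w(\cdot,x_d)\|_{L^2(S\times\Sigma)}\le C$. Integration in $x_d$ gives the claim for $w$.
\end{proof}

\subsubsection{Estimates for the Stokes system}\label{sec:stokes}

All errors will be controlled by
\[
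\cE(t)=\|\theta_\e-\theta\|_{\cH_\e}+\e\big(\|\theta_\e\|_{\Theta_\e}+\|\theta\|_\Theta\big),\qquad E(\tau)=\|\cE\|_{L^2(0,\tau)} .
\]
We also set
\[
\varrho(t)=t^{-1/4}\big(\sqrt\e+t^\sigma\sqrt{\cE(t)}\big),\qquad J(t)=t^{-1/2}\big(\e t^{-\sigma}+t^\sigma\cE(t)\big).
\]
Young's inequality and $t^{\sigma-1/2}\in L^2(S)$ give
\begin{equation}\label{eq:J}
\varrho^2+t^{-1/4}\varrho\,(\sqrt\e+\sqrt\cE)\le CJ,\qquad\int_0^\tau J\dt\le C(\e+E(\tau)).
\end{equation}

In this section we fix a time $t\ge\e^2$ at which \eqref{eq:smooth} holds, so that $r\ge\e$. We write
\[
\mu=\mu(\theta^f),\qquad\mu_\e=\mu(\theta_\e^f),\qquad m=\av{\theta_\e^f-\theta^f}_6,\qquad h_\e=1+\av{\e\nabla u_\e}.
\]
Sobolev's inequality on the cells gives $\|m\|_2\le C\cE$. Since $m\le C$, also $\|m\|_4\le C\sqrt\cE$. By \eqref{eq:poincare} and \eqref{eq:apriori}, $u_\e=O_6(h_\e)$ and $\|h_\e\|_2\le C$.

By Morrey's inequality, the oscillation of $\mu$ on $Y_k^*$ is at most $C\e\av{\nabla\theta^f}_4$. We therefore enlarge the defect to $\hat DG=DG+\e\av{\nabla\theta^f}_4\av G$. Then $D(\mu G)\le C\hat DG$ and $\mu IG-I(\mu G)=O_\infty(\hat DG)$. Lemma \ref{lem:norms}, \eqref{eq:smooth} and H\"older's inequality on each $Q\in\cQ_r$ give, for step functions $h$,
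\begin{equation}\label{eq:Dhat}
(\hat DG,h)_\Sigma\le C\e N_r(G)X_r(h),\qquad\|\hat DG\|_2\le C\sqrt\e\,N_r(G).
\end{equation}

Both lemmas below rest on one inequality. By \eqref{eq:interp} and \eqref{eq:L3}, a scalar $G$ satisfies
\begin{equation}\label{eq:stress}
\mu_\e\,\e\nabla(\xi_j^\e IG)=(\nabla\xi_j)^\e I(\mu G)+O_2\big(\hat DG+m\av G\big).
\end{equation}
Let $v\in H^1(\Of)^d$ vanish on $\Gamma_\e\cup\Sigma$. Then $I(\mu G)v\in H^1_0(\Of)^d$ is a test function for the rescaled problem \eqref{eq:cellstokes}. Using $v=O_2(\av{\e\nabla v})$ and \eqref{eq:interp}, we obtain
\begin{multline}\label{eq:key}
\big|(\mu_\e\,\e\nabla(\xi_j^\e IG),\e\nabla v)_\e-(\e\eta_j^\e I(\mu G),\dive v)_\e-(\mu Ge_j,v)_\e\big|\\
\le C\big(\hat DG+m\av G,\av{\e\nabla v}\big)_\Sigma .
\end{multline}

\begin{lemma}[Energy estimate for the flow]\label{lem:flow1}
The integrand in \eqref{eq:mainU} is at most $C\varrho^2$. Moreover,
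\begin{equation}\label{eq:h}
\e X_r(h_\e)+\|mh_\e\|_{4/3}\le Ct^{1/4}J.
\end{equation}
\end{lemma}
\begin{proof}
We first lift the lateral data. Place the origin at the center of $\Sigma$, and define $\Psi((1-s)x')=(1-\frac s{4\e})x'$ for $x'\in\partial\Sigma$ and $0\le s\le2\e$. This map is injective, its domain contains all cells touching $\partial\Sigma$, and $|\nabla\Psi|\le C/\e$ and $|\det\nabla\Psi|\ge c/\e$. Hence $U_\e=(1-I1)\,U(\Psi(\tilde x),x_d/\e)$ satisfies $\|U_\e\|_\e+\|\e\nabla U_\e\|_\e\le C\sqrt\e$. Set
\[
u^a=U_\e+\sum_{j\ge0}\xi_j^\e IF_j,\qquad w=u_\e-u^a\in H_0^1(\Of)^d,\qquad q=\pi_\e-p-\e\sum_{j\ge0}\eta_j^\e I(\mu F_j).
\]
By \eqref{eq:smooth} and \eqref{eq:Dhat}, $\|\hat DF_j+m\av{F_j}\|_2\le C\varrho$. We sum \eqref{eq:key} with $G=F_j$, use $\mu F=-\nabla p$, and subtract from \eqref{eq:stokes}:
\begin{equation}\label{eq:res}
\big|(\mu_\e\,\e\nabla w,\e\nabla v)_\e-(q,\dive v)_\e\big|\le C\varrho\|\e\nabla v\|_\e\qquad\text{for all }v\in H^1_0(\Of)^d.
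\end{equation}
By the Riesz representation theorem and Lemma \ref{lem:pressure}, there is $P$ with
\begin{equation}\label{eq:P}
\|\nabla P\|_2+\e^{-1}\|q-P\|_\e\le C(\|\e\nabla w\|_\e+\varrho).
\end{equation}
We have $\|\e\dive w\|_\e=\|\e\dive u^a\|_\e\le C\varrho$. Furthermore, \eqref{eq:flux} and \eqref{eq:darcy} give
\[
(P,\dive w)_\e=(u^a,\nabla P)_\e-(\bar u,\nabla P)_\Sigma ,
\]
and by Lemma \ref{lem:average} with $b=\xi_j$ this is at most $C\varrho\|\nabla P\|_2$ in modulus. Together, $|(q,\dive w)_\e|\le C\varrho(\|\e\nabla w\|_\e+\varrho)$. Taking $v=w$ in \eqref{eq:res} yields $\|w\|_\e+\|\e\nabla w\|_\e\le C\varrho$. With \eqref{eq:interp}, this is the first claim.

It follows that $h_\e\le Ch_0+h_1$ with $h_0=1+\av{\av F}$ and a step function $h_1$ with $\|h_1\|_2\le C\varrho$. Lemma \ref{lem:norms} and \eqref{eq:smooth} give $\e X_r(h_\e)\le C\sqrt\e\varrho$. Also $\|mh_\e\|_{4/3}\le C\|m\|_2\|h_0\|_4+\|m\|_4\|h_1\|_2\le C\varrho\sqrt\cE$. Now \eqref{eq:h} follows from \eqref{eq:J}.
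\end{proof}

\begin{lemma}[Duality estimate for the flow]\label{lem:flow2}
We have $\|\pi_\e-p\|_\e\le CJ$, and
\begin{equation}\label{eq:weakflow}
\big|(\theta^f(\bar u_\e-\bar u),\nabla\phi)_\Sigma\big|\le CJ\|\nabla\phi\|_2\qquad\text{for all }\phi\in H^1(\Sigma).
\end{equation}
\end{lemma}
\begin{proof}
Lemma \ref{lem:pressure}, applied to \eqref{eq:stokes}, gives $P_\e$ with $\nabla P_\e=O_\infty(h_\e)$ and $\pi_\e-P_\e=O_2(\e h_\e)$. Let $G\in W^{1,4/3}(\Sigma)^{d-1}$ and $v=\sum_{j\ge1}\xi_j^\e IG_j\in H_0^1(\Of)^d$. We write $\approx$ for equality up to
\[
C\big(\hat DG+m\av G,h_\e\big)_\Sigma\le Ct^{1/4}JN_r(G),
\]
where the inequality follows from \eqref{eq:Dhat} and \eqref{eq:h}.

The field $u_\e-\xi_0^\e$ is divergence-free and vanishes on $\Gamma_\e\cup\Sigma$. Hence \eqref{eq:key} gives
\[
(\mu_\e\,\e\nabla v,\e\nabla(u_\e-\xi_0^\e))_\e\approx(\mu G,u_\e-\xi_0^\e)_\e\approx(\mu G,\bar u_\e-\bar\xi_0)_\Sigma .
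\]
In the second step, the terms with $\xi_0$ are compared by replacing $\mu G$ with $\Pi(\mu G)$. The same replacement in \eqref{eq:stress} and $\int_Z\nabla\xi_j:\nabla\xi_0=0$ give $(\mu_\e\,\e\nabla v,\e\nabla\xi_0^\e)_\e\approx0$. Since $\e\dive v=O_2(DG)$, Lemma \ref{lem:average} gives
\[
(\pi_\e,\dive v)_\e\approx-(v,\nabla P_\e)_\e\approx-(KG,\nabla P_\e)_\Sigma .
\]
We insert these relations in \eqref{eq:stokes} and subtract $\mu(\bar u-\bar\xi_0)+K\nabla p=0$. The result is the approximate Darcy law
\begin{equation}\label{eq:approxdarcy}
\big|(\mu G,\bar u_\e-\bar u)_\Sigma+(KG,\nabla(P_\e-p))_\Sigma\big|\le Ct^{1/4}JN_r(G).
\end{equation}

Let $\phi\in H^1(\Sigma)$, and let $k\in L^2(\Sigma)$ have zero mean. By the Lax--Milgram lemma there is $q\in H^1(\Sigma)$ such that $G=\mu^{-1}(\theta^f\nabla\phi+\nabla q)$ satisfies $(KG,\nabla\chi)_\Sigma=(k,\chi)_\Sigma$ for all $\chi\in H^1(\Sigma)$. We have $\|G\|_2\le C(\|\nabla\phi\|_2+\|k\|_2)$ and $|\curl G|\le C|\nabla\theta^f|(|\nabla\phi|+|G|)$. By Lemma \ref{lem:corner}(ii) and \eqref{eq:smooth}, $N_r(G)\le Ct^{-1/4}(\|\nabla\phi\|_2+\|k\|_2)$. Since $\bar u_\e-\bar u$ is orthogonal to $\nabla q$, \eqref{eq:approxdarcy} becomes
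\[
\big|(\theta^f(\bar u_\e-\bar u),\nabla\phi)_\Sigma+(k,P_\e-p)_\Sigma\big|\le CJ(\|\nabla\phi\|_2+\|k\|_2).
\]
The case $k=0$ is \eqref{eq:weakflow}. The case $\phi=0$ and $\e\le CJ$ give $\|\pi_\e-p-c_\e\|_\e\le CJ$ for some constant $c_\e$. Finally $|c_\e|\le CJ$, because $(\pi_\e,1)_\e=0$ and $|(p,1)_\e|=|(p-\Pi p,1)_\e|\le C\e$.
\end{proof}

\subsubsection{Estimates for the heat system}\label{sec:heat}

For $\varphi\in\Theta$ and $\psi\in\Theta_\e$ let
\begin{align*}
\cN_r(\varphi)&=|\nabla\varphi^f|_r+\e^{-1/2}\|\nabla\varphi^s\|_{L^2(\Omega\cap\{x_d<2\e\})}+\|\varphi\|_\Theta,\\
\cX_r(\psi)&=X_r(\av{\nabla\psi^f})+\e^{-1/2}\|\nabla\psi^s\|_{L^2(\Os\cap\{x_d<2\e\})}+\|\psi\|_{\Theta_\e}.
\end{align*}
By Lemma \ref{lem:norms}(ii),
\begin{equation}\label{eq:inverse}
\cX_r(\psi)\le C\e^{-1/2}\|\psi\|_{\Theta_\e}\qquad\text{for }r\ge\e.
\end{equation}

\begin{lemma}[Transfer operators]\label{lem:transfer}
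There are linear maps $R:\cH\to\cH_\e$ and $M:\Theta_\e\to\Theta$, acting on each component separately, such that $M$ is the slab average on the fluid component. They are bounded uniformly in $\e$, as is $R:\Theta\to\Theta_\e$, and they have the following properties.
\begin{itemize}
\item[(i)] $\|R\varphi-\varphi\|_{\cH_\e}\le C\e\|\varphi\|_\Theta$ and $\|M\psi-\psi\|_{\cH_\e}\le C\e\|\psi\|_{\Theta_\e}$.
\item[(ii)] $\int_{\Os}(R\varphi^s)\psi^s=\int_\Omega\varphi^sM\psi^s$ and $|(R\varphi,\psi)_{\cH_\e}-(\varphi,M\psi)_\cH|\le C\e\|\varphi^f\|_2\|\psi\|_{\Theta_\e}$.
\item[(iii)] The function $R\varphi^f-\varphi^f$ vanishes on the lateral boundary and is $O_6(\e\av{\nabla\varphi^f})$, and
\[
\nabla R\varphi^f=\sum_{j\ge1}(e_j+\nabla\omega_j)^\e I\partial_j\varphi^f+O_2(D\nabla\varphi^f).
\]
\item[(iv)] For $r\ge\e$ we have $\cX_r(R\varphi)\le C(N_r(\nabla\varphi^f)+\cN_r(\varphi))$ and
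\begin{align*}
|a_\e(R\varphi,\psi)-a(\varphi,M\psi)|&\le C\e\,\cN_r(\varphi)\cX_r(\psi),\\
|\ell_\e(\psi)-\ell(M\psi)|&\le C(\e+d_\e)^{1/2}\|\psi\|_{\Theta_\e},\\
|\ell_\e(R\varphi)-\ell(\varphi)|&\le C\e\,\cN_r(\varphi)+Cd_\e\big(\|\varphi^f\|_{H^1(\Sigma)}+\|\varphi^s\|_{H^2(\Omega)}\big).
\end{align*}
\end{itemize}
\end{lemma}
\begin{proof}
\emph{The fluid component.} We omit the superscript $f$. Fix $b\in C_c^\infty(Z)$ with integral $1$, and let $b_k(x)=b(x/\e-k)$. Define
\[
R^0\varphi=\varphi+\e\sum_j\omega_j^\e I\partial_j\varphi,\qquad R\varphi=R^0\varphi+\sum_kc_kb_k,\qquad c_k=|Z|\,\Pi\varphi|_{Y_k}-\e^{-d}\int_{Z_k}R^0\varphi .
\]
Since $\e I\nabla\varphi=O_\infty(\av\varphi)$, the map $R$ is bounded on $L^2$. By construction, $\e^{-1}\int_{Z_k}R\varphi=|Z|\int_{Y_k}\varphi$. In (ii) we may therefore subtract the same constant from $\psi$ and $M\psi$ on each cell. Poincar\'e's inequality gives the fluid part of (ii).

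On $Y_k$, the function $\varphi$ differs by $O_2(\e D\nabla\varphi)$ from the affine function with the same mean and with gradient $\Pi\nabla\varphi$. Also $I\nabla\varphi-\Pi\nabla\varphi=O_\infty(D\nabla\varphi)$. The normalization in \eqref{eq:cellheat} thus gives $|c_k|\le C\e D\nabla\varphi$ on $Y_k$. Now (iii) follows from \eqref{eq:interp}, and the fluid part of (i) from (iii) and \eqref{eq:poincare}. The fluid diffusion terms in (iv) are compared by (iii), Lemma \ref{lem:average} applied to $e_j+\nabla\omega_j$, and Lemma \ref{lem:norms}(iii).

\emph{The solid component.} We omit the superscript $s$. Let $\Omega^\flat=\Sigma\times(\e|Z|,H)$ and $Z_k^\flat=Y_k\times(\e|Z|,2\e)$. Let $\chi(x_d)$ equal $1$ below $\e$ and $0$ above $2\e$, and be affine in between. Then $\int_{Z_k^\flat}\chi=\int_{Z_k^s}\chi$. Take $b_k$ as before, now with $b\in C_c^\infty(Y\times(1,2))$. For all nodes $\nu$ put
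\[
\beta_\nu=\chi\zeta_\nu,\qquad m_\nu=\int_{\Os}\beta_\nu,\qquad\beta_\nu^\flat=\beta_\nu+\e^{-d}\sum_k\Big(\int_{Z_k^s}\beta_\nu-\int_{Z_k^\flat}\beta_\nu\Big)b_k .
\]
Then $\sum_\nu\beta_\nu=\sum_\nu\beta_\nu^\flat=\chi$ and $\int_{\Omega^\flat}\beta_\nu^\flat=m_\nu\ge c\e^d$. For $\psi$ on $\Os$ and $\phi$ on $\Omega^\flat$, define
\[
M^\flat\psi=(1-\chi)\psi+\sum_\nu\frac{\beta_\nu^\flat}{m_\nu}\int_{\Os}\beta_\nu\psi,\qquad
R^\flat\phi=(1-\chi)\phi+\sum_\nu\frac{\beta_\nu}{m_\nu}\int_{\Omega^\flat}\beta_\nu^\flat\phi .
\]
These maps are adjoint in $L^2$. They are local, reproduce constants, and equal the identity for $x_d>2\e$. If $\psi_k$ is the mean of $\psi$ over $Z_k^s$, Poincar\'e's inequality therefore gives
\begin{equation}\label{eq:local}
\e^{-1}\|M^\flat\psi-\psi_k\|_{L^2(Z_k^\flat)}+\|\nabla M^\flat\psi\|_{L^2(Z_k^\flat)}\le C\sum_{|k'-k|_\infty\le1}\|\nabla\psi\|_{L^2(Z^s_{k'})},
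\end{equation}
and likewise for $R^\flat$ with $Z^s_k$ and $Z_k^\flat$ exchanged.

Let $\Phi:\Omega\to\Omega^\flat$ be the increasing affine map in $x_d$, and set
\[
M\psi=(1-\e|Z|/H)\,(M^\flat\psi)\circ\Phi,\qquad R\varphi=R^\flat(\varphi\circ\Phi^{-1}).
\]
These maps are adjoint, as claimed in (ii). The map $\Phi$ moves points by at most $\e$, and its derivative differs from the identity by at most $C\e$. Together with \eqref{eq:local}, this gives (i) and the solid part of the bound for $\cX_r(R\varphi)$. The fluid part of that bound follows from (iii) and Lemma \ref{lem:norms}. The integrands of $\int_{\Os}\nabla R^\flat\phi\cdot\nabla\psi$ and $\int_{\Omega^\flat}\nabla\phi\cdot\nabla M^\flat\psi$ agree above $2\e$, and below $2\e$ they are controlled by \eqref{eq:local}. So the solid diffusion terms in (iv) differ by at most $C\e\,\cN_r(\varphi)\cX_r(\psi)$.

\emph{The interface terms.} For $i=s,f$, let $\psi_k^i$ be the cell means of $\psi^i$. The scaled trace inequality and the local bounds above give
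\[
\sum_k\|\psi^i-\psi_k^i\|_{L^2(\Gamma_k)}^2+\|M\psi^i-\psi_k^i\|_{L^2(Y_k)}^2\le C\e^2\cX_r(\psi)^2 .
\]
In the same way, the traces of $R\varphi^i$ on $\Gamma_\e$ and of $\varphi^i$ on $\Sigma$ are within $C\e\,\cN_r(\varphi)$ in $L^2$ of common constants $\varphi^i_k$. We replace all traces by these constants. The two exchange terms then coincide, because $|\Gamma_k|=|\Gamma||Y_k|$. Up to the errors just described, the source terms differ by $\sum_i(\bar f_\e^i-\bar f^i,M\psi^i)_\Sigma$ and $\sum_i(\bar f_\e^i-\bar f^i,\varphi^i)_\Sigma$, respectively. For the first estimate of the sources we use \eqref{eq:inverse} and the interpolation bound $\|\bar f_\e^i-\bar f^i\|_{H^{1/2}(\Sigma)'}\le Cd_\e^{1/2}$. For the second we use the trace map $H^2(\Omega)\to H^1(\Sigma)$.
\end{proof}

\begin{lemma}[Energy estimate for the temperature]\label{lem:heat1}
Let $z=\theta_\e-R\theta$. For $\e^2\le\tau\le T$,
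\[
\int_{\e^2}^\tau\sqrt t\,\big(\|z\|_{\Theta_\e}^2+\e\,\cX_r(\theta_\e)^2\big)\dt\le C(\e+\delta_\e+E(\tau)).
\]
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:smooth} and \ref{lem:transfer}(ii), $R\theta\in H^1(\e^2,T;\Theta_\e')$ and
\[
|\langle\partial_tR\theta,z\rangle-\langle\partial_t\theta,Mz\rangle|\le C\e\|\partial_t\theta^f\|_2\|z\|_{\Theta_\e}.
\]
We test \eqref{eq:heat} with $z$ and \eqref{eq:heat0} with $Mz$. With the superscript $f$ omitted, the difference of the convection terms is
\[
(u_\e\cdot\nabla z,z)_\e-(u_\e(R\theta-\theta),\nabla z)_\e+(u_\e\cdot\nabla\theta,z-Mz)_\e-(\theta(\bar u_\e-\bar u),\nabla Mz)_\Sigma .
\]
The first term is nonnegative. The second and third are bounded by $C\e\int_\Sigma h_\e\av{\nabla\theta^f}\av{\nabla z^f}$. Since \eqref{eq:smooth} gives $\av{\nabla\theta^f}\le C(\e r)^{-1/2}$, this is at most $C\varrho\|z\|_{\Theta_\e}$. The fourth term is bounded by $C\min\{1,J\}\|z\|_{\Theta_\e}\le C\sqrt J\|z\|_{\Theta_\e}$, by \eqref{eq:weakflow} and the a priori estimates. Lemma \ref{lem:transfer}(iv), \eqref{eq:inverse} and Young's inequality now give
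\[
\frac{\mathrm d}{\mathrm dt}\|z\|_{\cH_\e}^2+c\|z\|_{\Theta_\e}^2\le C\big(\|z\|_{\cH_\e}^2+\e+\e\,\cN_r(\theta)^2+\e^2\|\partial_t\theta^f\|_2^2+J+d_\e\big).
\]
We multiply by $\sqrt t\ge\e$ and integrate over $(\e^2,\tau)$. Since $\|z\|_{\cH_\e}\le C\min\{1,\cE\}$, Lemmas \ref{lem:smooth} and \ref{lem:solid} and \eqref{eq:J} give
\[
\int_{\e^2}^\tau\sqrt t\,\|z\|_{\Theta_\e}^2\dt\le C(\e+\delta_\e+E(\tau))+C\int_0^\tau t^{-1/2}\min\{1,\cE^2\}\dt .
\]
Splitting at $t=E(\tau)^2$ shows that the last integral is at most $3E(\tau)$. Finally, $\cX_r(\theta_\e)\le\cX_r(R\theta)+C\e^{-1/2}\|z\|_{\Theta_\e}$, and $\int_{\e^2}^T\sqrt t\,\cX_r(R\theta)^2\dt\le C$ by Lemmas \ref{lem:smooth}, \ref{lem:solid} and \ref{lem:transfer}(iv).
\end{proof}

The weight $\sqrt t$ in this estimate must be compensated by the dual problem. Let $A$ be the self-adjoint operator in $\cH$ associated with the form $a(\varphi,\phi)+\int_{\partial\Sigma}g\varphi^f\phi^f$, which is coercive on $\Theta$.

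\begin{lemma}[Dual problem]\label{lem:dual}
Let $\tau\le T$ and $\|k\|_{L^2(0,\tau;\cH)}\le1$. The solution of $-\partial_t\varphi+A\varphi=k$, $\varphi(\tau)=0$, satisfies
\[
\sup_{t\le\tau}\|\varphi\|_\Theta^2+\int_0^\tau\|\partial_t\varphi\|_\cH^2+\|\varphi^s\|_{H^2(\Omega)}^2+\|\nabla\varphi^f\|_4^4+t^{-1/2}\cN_r(\varphi)^2\dt\le C.
\]
\end{lemma}
\begin{proof}
Let $\phi$ be in the domain of $A$. Then $\phi^s$ solves a Neumann problem in the box $\Omega$, with flux in $H^{1/2}(\Sigma)$ on the bottom and no flux elsewhere. Reflection across the lateral faces gives $\|\phi^s\|_{H^2}\le C\|A\phi\|_\cH$. Hence
\[
\e^{-1}\|\nabla\phi^s\|_{L^2(\{x_d<2\e\})}^2\le C\|A^{1/2}\phi\|_\cH\|A\phi\|_\cH .
\]
By \eqref{eq:flux}, Lemma \ref{lem:corner}(i) applies to $\phi^f$ with $V=-\phi^f\bar U$ and right-hand side $|Z|(A\phi)^f-\alpha|\Gamma|\jump\phi-\bar U\cdot\nabla\phi^f$. With Lemma \ref{lem:norms}(i) we obtain
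\begin{equation}\label{eq:scales}
\cN_r(\phi)\le C\big(\sqrt{r'}\,\|A\phi\|_\cH+\|A^{1/2}\phi\|_\cH/\sqrt{r'}\big)\qquad\text{for }0<r\le r'\le1+\sqrt T .
\end{equation}
Optimizing over $r=r'$ gives $\|\nabla\phi^f\|_4^2\le C\|A^{1/2}\phi\|_\cH\|A\phi\|_\cH$. All claims but the last now follow from the standard bound
\begin{equation}\label{eq:maxreg}
\sup_{t\le\tau}\|A^{1/2}\varphi\|_\cH^2+\int_0^\tau\|\partial_t\varphi\|_\cH^2+\|A\varphi\|_\cH^2\dt\le C\|k\|_{L^2(0,\tau;\cH)}^2.
\end{equation}

For the last claim, let $\varphi_0$ be the spectral part of $\varphi$ on which $A^{1/2}\le1$, and for $i\ge1$ let $\varphi_i$ be the part on which $2^{i-1}<A^{1/2}\le2^i$. Put $a_i=\sup_t\|A^{1/2}\varphi_i\|_\cH$. Applying \eqref{eq:maxreg} to each part gives $\sum_ia_i^2\le C$. We use \eqref{eq:scales} with $r'=2^{-i}$ for each $\varphi_i$ with $2^i\le1/r$, and with $r'=r$ for the sum of the remaining parts. By the Cauchy--Schwarz inequality,
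\[
\cN_r(\varphi)^2\le Cr\|A\varphi\|_\cH^2+C\Big(\sum_{2^i\le1/r}2^{i/2}a_i\Big)^2\le Cr\|A\varphi\|_\cH^2+Cr^{-1/2}\sum_{2^i\le1/r}2^{i/2}a_i^2 .
\]
We divide by $r=\sqrt t$ and integrate, using $2^{i/2}\int_0^{4^{-i}}t^{-3/4}\dt=4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The a priori estimates give $E(\e^2)\le C\e$. Let $\e^2<\tau\le T$ and $w=M\theta_\e-\theta$, and let $k$ and $\varphi$ be as in Lemma \ref{lem:dual}. We test \eqref{eq:heat} with $R\varphi$, \eqref{eq:heat0} with $\varphi$, and the dual problem with $w$. This gives
\begin{equation}\label{eq:identity}
\begin{split}
\int_{\e^2}^\tau(w,k)_\cH\dt={}&\big[(\theta_\e,R\varphi)_{\cH_\e}-(\theta,\varphi)_\cH\big]_{t=\e^2}
+\int_{\e^2}^\tau(\theta_\e,R\partial_t\varphi)_{\cH_\e}-(M\theta_\e,\partial_t\varphi)_\cH\dt\\
&+\int_{\e^2}^\tau\ell_\e(R\varphi)-\ell(\varphi)\dt+\int_{\e^2}^\tau a(M\theta_\e,\varphi)-a_\e(\theta_\e,R\varphi)-\mathcal C\dt,
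\end{split}
\end{equation}
where $\mathcal C=(u_\e\cdot\nabla\theta_\e^f,R\varphi^f)_\e-(\bar u\cdot\nabla\theta^f,\varphi^f)_\Sigma-\int_{\partial\Sigma}gw^f\varphi^f$.

By \eqref{eq:apriori} and \eqref{eq:apriori0}, the values $\theta_\e(\e^2)$ and $\theta(\e^2)$ differ from the initial data by at most $C\e$ in $\Theta_\e'$ and $\Theta'$. Lemma \ref{lem:transfer}(i), Poincar\'e's inequality on the cells and $\int_{\{x_d<\e\}}|\varphi^s|\le C\e\|\varphi\|_\Theta$ then bound the first bracket by $C(\e+\delta_\e)$. The next two integrals obey the same bound, by Lemma \ref{lem:transfer}(ii), (iv) and Lemma \ref{lem:dual}.

With the superscript $f$ omitted, an integration by parts gives
\begin{multline*}
\mathcal C=(u_\e\cdot\nabla\theta_\e,R\varphi-\varphi)_\e+\frac1\e\int_{\partial\Of}(u_\e\cdot n)(\theta_\e-M\theta_\e)\varphi\\
-(u_\e(\theta_\e-\theta),\nabla\varphi)_\e-(\theta(\bar u_\e-\bar u),\nabla\varphi)_\Sigma .
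\end{multline*}
We bound the four terms in turn.
\begin{itemize}
\item The first is at most $C\e\|h_\e\|_2\|\av{\nabla\theta^f_\e}\|_4\|\nabla\varphi^f\|_4$, by Lemma \ref{lem:transfer}(iii).
\item In the second, $u_\e\cdot n$ is bounded and supported on the lateral boundary. The trace inequality on the cells touching it gives the bound $C\e\|\av{\nabla\theta_\e^f}\|_{\rm tr}\|\varphi^f\|_{L^2(\partial\Sigma)}$.
\item The third is at most $C\|mh_\e\|_{4/3}\|\nabla\varphi^f\|_4\le Ct^{1/4}J\|\nabla\varphi^f\|_4$, by \eqref{eq:h}.
\item The fourth is at most $CJ$, by \eqref{eq:weakflow}.
\end{itemize}
With Lemma \ref{lem:transfer}(iv), the last integrand in \eqref{eq:identity} is therefore at most
\[
C\e\,\cX_r(\theta_\e)\cN_r(\varphi)+CJ+Ct^{1/4}J\|\nabla\varphi^f\|_4 .
\]
By Lemmas \ref{lem:heat1} and \ref{lem:dual}, the first summand has integral at most $C\sqrt\e\,(\e+\delta_\e+E(\tau))^{1/2}$.

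We take the supremum over $k$. By Lemma \ref{lem:transfer}(i), $E(\tau)\le C\e+C\|w\|_{L^2(\e^2,\tau;\cH)}$. After Young's inequality we arrive at
\[
E(\tau)\le C(\e+\delta_\e)+C\|t^{\sigma-1/2}\cE\|_{L^1(0,\tau)}+C\|t^{\sigma-1/4}\cE\|_{L^{4/3}(0,\tau)}\qquad\text{for all }\tau\le T.
\]
Since $\sigma>0$, we have $t^{\sigma-1/2}\in L^2(S)$ and $t^{\sigma-1/4}\in L^4(S)$. Choose $0=\tau_0<\dots<\tau_N=T$, independent of $\e$, such that both norms are at most $1/(4C)$ on each subinterval. H\"older's inequality gives
\[
E(\tau_{i+1})\le C'(\e+\delta_\e+E(\tau_i))+\tfrac12E(\tau_{i+1}).
\]
Hence $E(T)\le C(\e+\delta_\e)$, which proves \eqref{eq:mainT}.

It follows that $\|J\|_{L^1(S)}+\|\sqrt tJ\|_{L^2(S)}\le C(\e+\delta_\e)$. By the a priori estimates, the interval $(0,\e^2)$ contributes at most $C\e$ to each of \eqref{eq:mainP}--\eqref{eq:mainG}. So Lemma \ref{lem:flow2} gives \eqref{eq:mainP}, and Lemma \ref{lem:flow1} with \eqref{eq:J} gives \eqref{eq:mainU}.

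In \eqref{eq:mainG}, Lemma \ref{lem:heat1} allows us to replace $\theta_\e$ by $R\theta$. The squared fluid error is then at most $C\e N_r(\nabla\theta^f)^2$, by Lemma \ref{lem:transfer}(iii), \eqref{eq:interp} and Lemma \ref{lem:norms}. Above $2\e$ we have $R\theta^s=\theta^s\circ\Phi^{-1}$. So the squared solid error is at most
\[
C\|\nabla\theta^s\|_{L^2(\{x_d<2\e\})}^2+C\e^2\|\partial_d\nabla\theta^s\|^2_{L^2(\{x_d>\e\})}+C\e^2\|\theta\|_\Theta^2 .
\]
Lemmas \ref{lem:smooth} and \ref{lem:solid} complete the proof.
\end{proof}

\section{Examples}\label{sec:examples}

Throughout this section,
\[
\Sigma=(0,1)^{d-1},\qquad H=\alpha=\kappa^f=\kappa^s=1,\qquad\mu\equiv1,\qquad\gamma_0=\tfrac1{100},\qquad U=(1-y_d/\gamma_0)_+e_1 .
\]
The flow then depends neither on time nor on the temperature, and $\bar u$ and $F$ are constant. We write $\xi=\sum_{j\ge0}F_j\xi_j$ and $\eta=\sum_{j\ge0}F_j\eta_j$.

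\begin{proposition}[Optimality of the rates]\label{pro:sharp}
Let $d\in\{2,3\}$ and $\Sin=\{x_1=0\}$. For each of \eqref{eq:mainT}--\eqref{eq:mainG} there are a cell $Z$ and data with $\delta_\e=0$ such that the left-hand side is at least $c\e$ for all small $\e$. In \eqref{eq:mainT} this holds for each summand.
\end{proposition}
\begin{proof}
In the first three examples we take the flat cell $Z=(0,1)^d$.

\emph{Temperatures.} The pair $\theta^s=t+\frac12(1-x_d)^2$, $\theta^f=0$ solves \eqref{eq:heat0} with $\bar f^s=t+\frac32$ and $\bar f^f=-t-\frac12$. Use the same data in the micro model. Then $(\theta_\e-\theta)/\e$ solves \eqref{eq:heat} with initial value zero and the sources $2-\frac\e2$ in the solid and $-1+\frac\e2$ in the fluid. By Theorem \ref{thm:main}, it converges to the solution $v$ of \eqref{eq:heat0} with initial value zero and sources $2$ and $-1$. If $v^s=0$, the solid equation gives $v^f=-2$. If $v^f=0$, the fluid equation gives $v^s=1$ on $\Sigma$. Both contradict the bound $|v|\le Ct^{1/8}$ of Lemma \ref{lem:max}, which holds for \eqref{eq:heat0} as well.

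\emph{Gradients.} Take initial value zero, $f^f_\e=0$ and $f_\e^s=\sin(2\pi x_1/\e)$, so that $\theta=0$. Let $\beta\in C_c^\infty(T/2,T)$ have integral $1$. We test \eqref{eq:heat} with $\psi^f=0$ and $\psi^s=\beta(t)\sin(2\pi x_1/\e)(2-x_d/\e)_+$. The source term equals $\frac12$. The time derivative and exchange terms tend to zero by Theorem \ref{thm:main}. Hence $\frac14\le C\e^{-1/2}\|\nabla\theta^s_\e\|_{L^2((T/2,T)\times\Os)}$ for small $\e$.

\emph{Velocity.} Take zero temperature data. As in \cite{ShenDarcy}, we use the mismatch on the boundary. The field $\xi$ is a polynomial in $y_d$, so it differs from $U$. For $w=u_\e-\xi^\e$, the trace inequality and \eqref{eq:mainU} give
\[
c\le\frac1\e\int_{\Sin_\e}|w|^2\le\frac C\e\|w\|_\e\big(\|w\|_\e+\|\e\nabla w\|_\e\big)\le C\e^{-1/2}\|w\|_\e .
\]

\emph{Pressure.} Take zero temperature data and $Z=\{y_d<\gamma(y_1)\}$, where $\gamma$ is smooth, periodic and nonconstant with values in $[\gamma_0,1)$. Suppose that $\eta$ is constant. Then $\xi\cdot e_d$ is harmonic and hence zero. Since $\xi$ depends only on $y_1$ and $y_d$, it follows from \eqref{eq:cellstokes} that $\xi\cdot e_1$ is a polynomial in $y_d$. It vanishes on the range of $\gamma$ and equals $1$ at $y_d=0$, which is impossible. So $\eta$ is not constant.

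Since $\int_S\varrho^2\dt\le C\e$, the right-hand side of \eqref{eq:P} is at most $C\sqrt\e$ at some time $t\ge\e^2$. Thus $\pi_\e-p-\e\eta^\e I1$ is within $C\e^{3/2}$, in the norm $\|\cdot\|_\e$, of a function that is constant on each cell. This gives $\|\pi_\e-p\|_\e\ge c\e-C\e^{3/2}$.
\end{proof}

\begin{remark}
The experiment in \cite[Section 5]{FE} uses unnormalized $L^2$ norms. It shows order $\e$ for the velocity and the solid temperature, in agreement with Theorem \ref{thm:main}. For the fluid temperature with its first-order corrector it shows order $\e^2$. This order does not hold in general: in our first example the corrector vanishes and the unnormalized error is of exact order $\e^{3/2}$.
\end{remark}

Finally we show that (B) cannot be omitted. The reason is that a cooled segment much shorter than $\e$ sees the local height of the layer instead of the effective conductivity. In the example, $u_{BC}\cdot n=0$ above these segments.

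\begin{proposition}[No rate for general inflow boundaries]\label{pro:norate}
Let $d=3$, and take initial value $1$ and sources $0$, so that $\delta_\e=0$. There are a cell $Z$, a set $\Sin$ and a sequence $\e_n\to0$ such that (A1)--(A5) hold and
\[
\|\theta_{\e_n}-\theta\|_{L^2(S;\cH_{\e_n})}\ge|\log\e_n|^{-3}\qquad\text{for all large }n.
\]
\end{proposition}
\begin{proof}
Let $Z=\{y_3<\gamma(y_2)\}$, where $\gamma$ is smooth and periodic with values in $[\gamma_0,1)$, $\gamma=\gamma_0$ for $|y_2|\le\frac14$, and $|Z|\ge\frac14$. Then $\tilde\kappa=\operatorname{diag}(|Z|,\kappa_2)$ with $\gamma_0\le\kappa_2\le|Z|$, so $\varkappa=\sqrt{|Z|\kappa_2}\ge\frac1{20}$. We take $\Sin$ to be the side $\Sigma_0=\{x_1=0\}$ together with segments $\Lambda_n$ of the side $\Lambda=\{x_2=0\}$. For every such choice, Lemma \ref{lem:max} gives $|\theta_\e|,|\theta|\le1$, and the energy bounds hold with the same constant. The flow does not depend on the choice, so $\|u_\e-\xi^\e\|_\e\le C\sqrt\e$ by \eqref{eq:mainU}.

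\emph{Step 1: comparison.} Let $\beta\in C_c^\infty(S)$ be nonnegative with integral $1$. For a Dirichlet set $\Sigma'\supset\Sigma_0$, let $\theta[\Sigma']$ solve \eqref{eq:heat0}, and put $\vartheta[\Sigma']=\int_S\beta\,\theta^f[\Sigma']\dt$. The function $\vartheta[\Sigma_0]$ does not depend on $x_2$. We fix $\beta$ with support so close to $0$ that the mean of $\vartheta[\Sigma_0]$ over $\Lambda$ exceeds $\frac34$.

Let $\Sigma'\subset\Sigma''$, and let $w\in H^1(\Sigma)$ be nonnegative with $w\ge1$ on $\Sigma''\setminus\Sigma'$. Then $(\theta[\Sigma']-\theta[\Sigma'']-(0,w))_+$ is a test function for both problems and vanishes at $t=0$. The energy estimate bounds it by $C\|w\|_{H^1}$ in $L^2(S;\Theta)$. Hence
\begin{equation}\label{eq:compare}
\vartheta[\Sigma'']\ge\vartheta[\Sigma']-v\qquad\text{for some }v\text{ with }\|v\|_{H^1(\Sigma)}\le C\|w\|_{H^1(\Sigma)} .
\end{equation}

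\emph{Step 2: construction.} Given an interior point $x^n$ of $\Lambda$ and $\e_n$, put $L_n=|\log\e_n|^2$ and $l_n=\frac14\e_ne^{-L_n}$. Let $\Lambda_n$ be the closed segment with center $x^n$ and length $2l_n$, and let $\Sigma_n=\Sigma_{n-1}\cup\Lambda_n$. Let $\lambda_n(\rho)$ equal $1$ for $\rho\le l_n$ and $0$ for $\rho\ge\e_n/4$, and be affine in $\log\rho$ in between. With $|x|_*^2=x_1^2+|Z|x_2^2/\kappa_2$, set
\[
w_n=\lambda_n(|\tilde x-x^n|),\qquad w_n^*=\lambda_n(|\tilde x-x^n|_*).
\]
Both functions equal $1$ on $\Lambda_n$ and have $H^1$ norm at most $CL_n^{-1/2}$. Let $\mathcal M^n_\rho$ be the angular mean over the half ellipse $|\tilde x-x^n|_*=\rho$, in the coordinates in which it is a half circle. For $v\in H^1(\Sigma)$ and small $\rho$ we have $|\mathcal M_\rho^nv|\le C|\log\rho|^{1/2}\|v\|_{H^1}$. As $\rho\to0$, these means converge to the trace of $v$ for almost every center.

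We proceed inductively. Each $\e_n$ is taken so small, depending on all earlier choices, that the smallness requirements below hold. By \eqref{eq:compare} with $w=\sum_{j<n}w_j$, the mean of $\vartheta[\Sigma_{n-1}]$ over $\Lambda$ exceeds $\frac12$. So we can choose $x^n\in\Lambda\setminus\Sigma_{n-1}$ with $\mathcal M_\rho^n\vartheta[\Sigma_{n-1}]>\frac12$ for all small $\rho$. Next we choose a function $\chi_n\in C_c^\infty(0,1)$ of $x_1$ that equals $1$ near $x^n$ and $0$ on $\Sigma_{n-1}$. Only then do we choose $\e_n$.

Let $\Sin=\bigcup_n\Sigma_n$ and $\vartheta=\vartheta[\Sin]$. We arrange that $\sum_{j\ge n}L_j^{-1/2}\le2L_n^{-1/2}$. Then \eqref{eq:compare} with $w=\sum_{j\ge n}w_j$ gives $\mathcal M^n_{\e_n/4}\vartheta\ge\frac12-o(1)$. Since $\vartheta=0$ on $\Lambda_n$, we also have $|\mathcal M^n_{l_n}\vartheta|\le C\|\nabla\vartheta\|_{L^2(\{|\tilde x-x^n|_*<l_n\})}=o(1)$.

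\emph{Step 3: the two heat fluxes.} Let $\e=\e_n$. The layer has height $\e\gamma_0$ above the support of $w_n$. Integration in polar coordinates gives
\begin{equation}\label{eq:fluxes}
|(\nabla\theta_\e^f,\nabla w_n)_\e|\le\frac{2\pi\gamma_0}{L_n}=\frac\pi{50L_n},\qquad
|(\tilde\kappa\nabla\vartheta,\nabla w_n^*)_\Sigma|=\frac{\pi\varkappa}{L_n}\big|\mathcal M^n_{\e/4}\vartheta-\mathcal M^n_{l_n}\vartheta\big|\ge\frac{\pi-o(1)}{40L_n}.
\end{equation}
Let $\hat w_n=\min\{1,\sum_{j>n}w_j\}$. We test \eqref{eq:heat} with $\beta\cdot(\chi_n,(\chi_n-w_n)(1-\hat w_n))$, and \eqref{eq:heat0} with the same function with $w_n^*$ in place of $w_n$. Both fluid components vanish on $\Sin$. There are three groups of terms.
\begin{itemize}
\item The terms containing $\hat w_n$ are at most $\e$ if the later $\e_j$ are small enough.
\item The other terms containing $w_n$ or $w_n^*$ are at most $C\sqrt\e$, except those in \eqref{eq:fluxes}. Here we use that the supports have area at most $\e^2$, and that $\|u_\e w_n\|_\e\le C\sqrt\e$.
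\item For the pair $(\chi_n,\chi_n)$ the exchange terms vanish. Since the geometry does not depend on $x_1$, all derivatives can be moved onto $\beta\chi_n$. The micro and macro terms then differ by at most $C_n(\|\theta_\e-\theta\|_{L^2(S;\cH_\e)}+\sqrt\e)$, where $C_n$ depends only on $\chi_n$.
\end{itemize}
Subtracting the two equations and using \eqref{eq:fluxes}, we obtain for large $n$
\[
c\,|\log\e_n|^{-2}\le C_n\big(\|\theta_{\e_n}-\theta\|_{L^2(S;\cH_{\e_n})}+\sqrt{\e_n}\big).
\]
Since $\e_n$ was chosen after $\chi_n$, the claim follows.
\end{proof}

\section{Conclusion}

The microscale and effective models of \cite{FE} are uniquely solvable under the assumptions needed for existence. If the inflow boundary consists of whole sides, the effective model approximates the temperatures and the pressure to order $\e$. Its cell reconstructions approximate the velocity and the temperature gradients to order $\sqrt\e$. These orders are optimal and uniform over bounded initial data and sources.

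Some condition on the inflow boundary is necessary for an algebraic rate. We have not determined the exact rate in the intermediate case where $\Sin$ is a finite union of segments that end inside a side. There the singular exponent equals $1/2$, and Lemma \ref{lem:corner} just fails.

\end{document}
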